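# Genus, Integrality and Optimality in Combinatoric Topological Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimensions $d_R$ of the irreducible representations of a finite group $G$ can be constructed from the closed amplitudes of the combinatoric topological string $G$-CTST. The known construction uses every genus up to $K+1$, where $K$ is the number of conjugacy classes. We give two constructions, valid for all finite groups, in which the genus is controlled instead by the spacing of the $d_R$ or by the prime factorisation of $|G|$. The second is asymptotically optimal when $|G|$ has at most two distinct prime factors. For order $p^a$ the genus needed is within $2$ of $\sqrt a$. For order $p^aq^b$, with $p,q$ fixed, it is $\Theta(\sqrt{ab})$. The latter lower bound comes from a method for building pairs of solvable groups whose amplitudes differ by a prescribed polynomial. This method also shows that general groups can require genus $(\log|G|)^{3/2-o(1)}$, and that a polylogarithmic upper bound for all groups would derandomize identity testing for algebraic branching programs.

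## 1 Introduction

A classical formula of Frobenius and Mednykh relates products of commutators in a finite group $G$ to the dimensions $d_R$ of its irreducible representations (irreps). With $N=|G|$, it reads

$$
Z_h=\frac1N\,\#\{(g_1,\dots,g_{2h})\in G^{2h}:[g_1,g_2]\cdots[g_{2h-1},g_{2h}]=1\}=\sum_R\Big(\frac{N}{d_R}\Big)^{2h-2}. \tag{1.1}
$$

This is the genus $h$ amplitude of two-dimensional Dijkgraaf–Witten theory, and of the combinatoric topological string ($G$-CTST) built from it. The sphere gives $Z_0=1/N$ and the torus gives the number of conjugacy classes, $Z_1=K$. De Mello Koch, He, Kemp and Ramgoolam [1] showed that a finite algorithm constructs all the integers $N^2/d_R^2$ from $Z_1,\dots,Z_{K+1}$. In this paper we ask how high a genus is really needed.

Ramgoolam and Sharpe [2] extended the algorithm to projective representations. They also showed that the powers of the handle creation operator span a space of dimension $D$, the number of distinct $d_R$. Dual constructions and related detection complexities were studied in [3, 4]. Schroeder and Tong-Viet [5] obtained criteria for nilpotency and solvability from a single normalized amplitude.

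Two classical arguments also bear on the question. Prony's method recovers a measure with $D$ atoms from $2D$ moments. Alternatively, since $d_R$ divides $N$, one can invert a Vandermonde system of size $\tau(N)$, the number of divisors of $N$. For groups of order $p^a$, both need a genus proportional to $a$ in the worst case. Neither uses the integrality of the multiplicities, which is what allows us to go further.

Our first construction combines integrality with positivity. Let $\Delta_\delta$ be the largest number of distinct $d_R$ in an interval $[y,(1+\delta)y]$, and let $\log$ denote the logarithm to base $2$. For every $G\neq1$ and every $0<\delta\le1$, we construct the dimensions, with multiplicities, from $Z_0,\dots,Z_h$ with

$$
h\le\min\Big\{2D,\;\;2\Delta_1\big(\sqrt{\log N}+2\big)+2,\;\;4\Delta_\delta\,\delta^{-1/2}\log N+2\Big\}. \tag{1.2}
$$

The first entry is Prony's count, and the other two improve on it when the dimensions are spread out. The algorithm takes polynomial time and needs no search among divisors.

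Our second construction uses congruences. Define $h_*(N)$ to be the least $h\ge0$ such that any two groups of order $N$ with the same $Z_0,\dots,Z_h$ have the same multiset of dimensions. For $N=p^am$, with $p$ a prime not dividing $m$, the construction gives

$$
h_*(N)<\sqrt{\tau(N)}+\tau(m)\Big(2+\sqrt{2\log_p m}\Big). \tag{1.3}
$$

Our main result is that this construction is optimal for one and two primes:

$$
\sqrt a-2<h_*(p^a)<\sqrt a+\tfrac12, \tag{1.4}
$$

$$
1+h_*(p^aq^b)=\Theta\big(\sqrt{ab}\big)\qquad(a,b\ge1). \tag{1.5}
$$

The constants in (1.5) depend only on the distinct primes $p,q$. For example, $h_*(p^{100})$ is $9$ or $10$ for every $p$, although $K$ can be as large as $p^{100}$. Recent preprints [6] show that almost all finite groups are $2$-groups, so (1.4) covers the typical group.

With more primes, the genus can exceed $\log N$ by a power. For fixed distinct primes $p_1,\dots,p_k$ and large $a$ and $X$, we prove

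$$
h_*\big((p_1\cdots p_k)^a\big)\ge c\,a^{3/2-1/k},\qquad
\max_{N\le X}h_*(N)\ge c_0\Big(\frac{\log X}{\log\log X}\Big)^{3/2}. \tag{1.6}
$$

Here $c>0$ depends on the primes and $c_0>0$ is absolute. We do not have matching upper bounds for $k\ge3$.

Section 2 gives the construction from positivity, and Section 3 the construction from congruences. Section 4 completes the proof of (1.4). Section 5 builds pairs of groups with prescribed differences of amplitudes. It completes the proofs of (1.5) and (1.6), and relates the remaining gap to polynomial identity testing.

## 2 Constructing the dimensions from positivity of amplitudes

We assume $N>1$ throughout. Since $Z_0$ determines $N$, we may use the normalized amplitudes

$$
z_h=N^{2-2h}Z_h=\sum_R d_R^{\,2-2h}. \tag{2.1}
$$

For a finite multiset $\mathcal D$ of positive integers and a polynomial $P(x)$, put

$$
\langle P\rangle_{\mathcal D}=\sum_{d\in\mathcal D}d^2P(d^{-2}). \tag{2.2}
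$$

When $\mathcal D$ is the multiset of dimensions of $G$, we have $\langle x^h\rangle=z_h$. The amplitudes up to genus $h$ therefore give $\langle P\rangle$ for all $P$ of degree at most $h$. Geometrically, $N^2x$ is the handle creation operator.

### 2.1 Filters and the algorithm

A *filter* for a dimension $d$ of $G$ is a real polynomial $P$ such that

$$
P(d^{-2})=1,\qquad P(x)\ge1\ \text{ for } x\ge d^{-2},\qquad |P(e^{-2})|\le N^{-1/2}\ \text{ for every dimension } e>d. \tag{2.3}
$$

Such polynomials are familiar from the convergence theory of the Lanczos method [7] and from bounds on vanishing moments of integer sequences [8]. Here integrality turns an approximate filter into an exact algorithm.

**Claim 1.** *Suppose every dimension of $G$ has a filter of degree at most $k$. Then the dimensions can be constructed from $Z_0,\dots,Z_{2k+1}$ in time polynomial in $k$, $D$ and $\log N$, without knowing the filters. No other multiset of positive integers has the same $z_0,\dots,z_{2k+2}$.*

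*Proof.* Let $\mathcal D$ be a nonempty sub-multiset of the dimensions. Let $d$ be its least element, $\mu$ the multiplicity of $d$ in $\mathcal D$, and $P$ a filter for $d$. The squares of the larger elements add up to less than $N$, so

$$
\sum_{e\in\mathcal D,\ e>d}e^2P(e^{-2})^2<1,\qquad \langle P^2\rangle_{\mathcal D}<\mu d^2+1. \tag{2.4}
$$

For a positive integer $u$, consider the test

$$
\langle(u^{-2}-x)Q^2\rangle_{\mathcal D}\ge0\quad\text{for all real }Q\text{ of degree}\le k. \tag{2.5}
$$

It holds for $u\le d$, because every term is non-negative. It fails for $u\ge d+1$, because $\langle xP^2\rangle_{\mathcal D}\ge\mu$ and hence

$$
\langle(u^{-2}-x)P^2\rangle_{\mathcal D}<\frac{\mu d^2+1}{(d+1)^2}-\mu<0 .
$$

Binary search on $u$ therefore finds $d$. Next, for a positive integer $c$, consider

$$
\langle Q^2\rangle_{\mathcal D}\ge c\,d^2Q(d^{-2})^2\quad\text{for all real }Q\text{ of degree}\le k. \tag{2.6}
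$$

This holds for $c\le\mu$, and by (2.4) it fails for $c\ge\mu+1$. A second binary search finds $\mu$. We subtract $\mu d^{2-2h}$ from each moment and repeat until the zeroth moment vanishes.

There are $D$ rounds, each with $O(\log N)$ tests. A test asks whether a rational Hankel matrix of size $k+1$, with entries of $O((k+1)\log N)$ bits, is positive semidefinite. Exact Gaussian elimination decides this in polynomial time.

For uniqueness, take a different multiset with the same moments up to order $2k+2$, and cancel common elements. This leaves disjoint multisets $\mathcal D,\mathcal D'$ with equal moments, where $\mathcal D$ consists of dimensions of $G$. Both are nonempty, since their zeroth moments agree. Let $d\ne d'$ be their least elements.

If $d'>d$, then (2.5) with $u=d+1$ holds for $\mathcal D'$ and fails for $\mathcal D$, which is impossible. If $d'<d$, take $Q=(x-d^{-2})P$. By (2.3) and (2.4),

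$$
\langle Q^2\rangle_{\mathcal D'}\ge\frac{(d^2-d'^2)^2}{d'^2d^4}>\frac4{d^4},\qquad \langle Q^2\rangle_{\mathcal D}<\frac1{d^4}.
$$

This is also impossible, since $Q^2$ has degree at most $2k+2$. ∎

### 2.2 Filters of low degree

**Claim 2.** *For $0<\delta\le1$, every dimension has a filter of degree at most*

$$
\min\big\{D-1,\;\;\Delta_1(\sqrt{\log N}+2),\;\;2\Delta_\delta\,\delta^{-1/2}\log N\big\}.
$$

*Proof.* For $y\ge d$, take the product over distinct dimensions

$$
P_y(x)=\prod_{d<e\le y}\frac{x-e^{-2}}{d^{-2}-e^{-2}} .
$$

On $[0,y^{-2}]$ the factor labelled by $e$ has absolute value at most $d^2/(e^2-d^2)$. This is always at most $\sqrt N$, and it is less than $1$ when $e>2d$.

Each polynomial below equals $1$ at $d^{-2}$ and has only real roots, all smaller than $d^{-2}$. So only the last condition in (2.3) needs checking, and only for $e>y$.

For the first bound, take $P_y$ with $y$ the largest dimension.

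For the second, put $j=\lceil\frac12\sqrt{\log N}\rceil$, $y=2^jd$ and $P=P_y\cdot(d^2x)^{j\Delta_1}$. The degree is at most $2j\Delta_1$. On $[0,y^{-2}]$ we have

$$
|P|\le N^{(\Delta_1-1)/2}\,4^{-j^2\Delta_1}\le N^{-1/2}.
$$

For the third, put $j=\lceil\Delta_\delta\delta^{-1/2}\log N\rceil$ and $y=(1+\delta)d$. With $C_j$ the Chebyshev polynomial, take

$$
P=P_y\cdot\frac{C_j(2y^2x-1)}{C_j(2(1+\delta)^2-1)} .
$$

The numerator has absolute value at most $1$ on $[0,y^{-2}]$. The denominator equals

$$
C_{2j}(1+\delta)\ge\tfrac12(1+\sqrt\delta)^{2j}\ge2^{2j\sqrt\delta-1}\ge N^{\Delta_\delta/2}.
$$

Hence $|P|\le N^{-1/2}$ on this interval. The degree is at most $\Delta_\delta-1+j\le2\Delta_\delta\delta^{-1/2}\log N$. ∎

Claims 1 and 2 prove (1.2). For example, if successive distinct dimensions have ratio greater than $1+1/D$, the genus is $O(\sqrt D\log N)$.

One need not know $k$ in advance. Try $k=0,1,2,\dots$, abandoning any run that exceeds $K$ rounds. Accept an output if it reproduces $z_0,\dots,z_{2k+2}$ and its own bound in Claim 2 is at most $k$. The uniqueness proof applies to any multiset whose squares sum to $N$, so it certifies the answer.

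## 3 Constructing the dimensions from congruences between amplitudes

We now use filters that are small $p$-adically. Let $v_p$ be the $p$-adic valuation. Let $w_d$ be $d^2$ times the number of irreps of dimension $d$, so that

$$
\langle P\rangle=\sum_{d\mid N}w_dP(d^{-2}),\qquad 0\le w_d\le N .
$$

Write $N=p^am$ with $p\nmid m$, and set

$$
T=\tau(m),\qquad \Lambda=\max_{f_0\mid m}\ \sum_{f\mid m,\ f\ne f_0}v_p(f^2-f_0^2). \tag{3.1}
$$

### 3.1 General order

**Claim 3.** *The dimensions can be constructed from $Z_0,\dots,Z_h$ for an explicit*

$$
h<2T+\sqrt{T(\Lambda+\log_pN)}. \tag{3.2}
$$

*Given the factorisation of $N$, the time is polynomial in $\tau(N)$ and $\log N$.*

*Proof.* We find the $w_d$ in decreasing order of $v_p(d)$. Suppose those with $v_p(d)>i$ are known and have been subtracted from the amplitudes. Use the variable $y=(p^im)^2x$. Each remaining divisor has the form $d=p^{i-s}m/f$ with $s\ge0$ and $f\mid m$, and it corresponds to the integer $y=p^{2s}f^2$.

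To isolate $d_0=p^im/f_0$, take an integer $r\ge1$ and the polynomial

$$
P(y)=\prod_{\substack{0\le s<r,\ f\mid m\\ (s,f)\ne(0,f_0)}}\big(y-p^{2s}f^2\big), \tag{3.3}
$$

which has degree $rT-1$. It vanishes at every other divisor with $s<r$. At a divisor with $s\ge r$, its valuation is $2T(1+\dots+(r-1))=Tr(r-1)$. Therefore

$$
\langle P\rangle\equiv w_{d_0}\,P(f_0^2)\pmod{p^{\,Tr(r-1)}}. \tag{3.4}
$$

The factors with $s\ge1$ are prime to $p$ at $y=f_0^2$, so $v_p(P(f_0^2))\le\Lambda$. Choose

$$
r=1+\Big\lceil\sqrt{(\Lambda+\log_pN)/T}\,\Big\rceil .
$$

Then (3.4) determines $w_{d_0}$ modulo $p^{Tr(r-1)-\Lambda}>N$, and hence exactly. The genus $h=rT-1$ satisfies (3.2). The algorithm solves $\tau(N)$ linear congruences whose coefficients have polynomial length. ∎

Each term of (3.1) is at most $2\log_pm$, so $\Lambda+\log_pN\le a+2T\log_pm$. Since $Ta<\tau(N)$, the bound (1.3) follows.

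Claims 1–3 use only the sum over irreps in (1.1), together with $\sum_Rd_R^2=N$ and $d_R\mid N$. They therefore hold for the projective representations and twisted amplitudes of [2] as well.

### 3.2 One prime

**Claim 4.** *If $a\le h^2+h+2$, the dimensions of a group of order $p^a$ can be constructed from $Z_0,\dots,Z_h$.*

*Proof.* We may assume $a\ge2$. Use (3.3) with $m=1$ and $r=h+1$, so that $P(1)$ is prime to $p$.

Every $w_d$ is divisible by $p^2$. This is clear for $d>1$. It holds for $w_1=|G:G'|$ because a $p$-group with cyclic abelianization is cyclic. Consequently (3.4) holds modulo $p^{h(h+1)+2}$.

For $d_0>1$ we have $0\le w_{d_0}<p^a$, so the congruence determines $w_{d_0}$. Finally, $w_1$ follows from $\sum_dw_d=N$. ∎

Taking $h=\lceil\sqrt a-\frac12\rceil$ gives the upper bound in (1.4). The closest precursor we know is Gallagher's character-theoretic bound [9]: in a $p$-group with $|G'|=p^c$, every element of $G'$ is a product of $n$ commutators if $n(n+1)>c$. That result also gains a quadratic exponent from the geometric progression of possible dimensions, but it does not concern the recovery of multiplicities.

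### 3.3 Two primes

Let $m=q^b$, and let $u$ be the order of $q^2$ modulo $p$. Then $v_p(q^{2j}-1)=0$ unless $u\mid j$, and

$$
v_p(q^{2ul}-1)=v_p(q^{2u}-1)+v_p(l)\le2u\log_pq+v_p(l).
$$

The equality is the lifting-the-exponent identity. It is valid for $p=2$ too, since then $q^2\equiv1\pmod4$. Using $v_p(l!)\le l$, we get

$$
\sum_{j=1}^nv_p(q^{2j}-1)\le n(1+2\log_pq).
$$

For $f_0=q^i$, the sum in (3.1) consists of two such sums, with $n=i$ and $n=b-i$. Thus $\Lambda\le b(1+2\log_pq)$, and Claim 3 gives

$$
h_*(p^aq^b)<2(b+1)+\sqrt{(b+1)(a+b+3b\log_pq)}. \tag{3.5}
$$

Naming the primes so that $b\le a$ gives the upper bound in (1.5).

## 4 Groups of prime power order with equal low genus amplitudes

Taking the direct product with an abelian group $A$ multiplies every $z_h$ and every multiplicity by $|A|$. Hence

$$
h_*(N)\le h_*(N')\quad\text{whenever }N\mid N'. \tag{4.1}
$$

For the lower bound in (1.4), we find a small group with a central element that is not a product of few commutators. We use a standard affine space of nonsingular alternating matrices (see [10]).

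**Claim 5.** *For $r\ge1$ there are two groups of order $p^{r^2+2r}$ with the same $Z_0,\dots,Z_{r-1}$ and different numbers of one-dimensional irreps.*

*Proof.* Let $V=\mathbb F_p^{2r}$ have basis $e_1,\dots,e_{2r}$. Let $U_0\subset\wedge^2V$ be spanned by the $r(r-1)$ bivectors $e_i\wedge e_j$ with $i<j$ and $i+j\le2r$. Put

$$
U=\wedge^2V/U_0,\qquad \Omega=\sum_{i=1}^re_i\wedge e_{2r+1-i}.
$$

Then $\dim U=r^2$. For $c\ne0$, a bivector in $c\,\Omega+U_0$ has a matrix with entries $\pm c$ on the antidiagonal and zeros below it. Its rank is therefore $2r$.

Let $G$ be the set $V\times U$ with the product

$$
(v,u)(v',u')=\Big(v+v',\ u+u'+\sum_{i<j}v_iv'_j\,e_i\wedge e_j\Big).
$$

The commutator of these two elements is $(0,v\wedge v')$, so $G'=U$. A product of $h$ commutators is represented by a bivector of rank at most $2h$. Let $C$ be the central subgroup of order $p$ generated by $\Omega$. For $h<r$, a product of $h$ commutators that lies in $C$ must then be the identity.

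Now set $\tilde G=(G/C)\times\mathbb Z_p$, which has the same order as $G$. For $h<r$, each solution of the relation in (1.1) in $G/C$ has $p^{2h}$ lifts to $G$, and all of them are solutions. It also has $p^{2h}$ lifts to solutions in $\tilde G$. Thus $Z_h(G)=Z_h(\tilde G)$. However, $G$ has $p^{2r}$ one-dimensional irreps and $\tilde G$ has $p^{2r+1}$. ∎

By (4.1), $h_*(p^a)\ge\lfloor\sqrt{a+1}\rfloor-1>\sqrt a-2$. This completes the proof of (1.4).

## 5 Constructing groups with prescribed differences of amplitudes

Introduce a variable $t_q$ for each prime $q$, and define

$$
z_G=\sum_Rd_R^2\prod_qt_q^{\,v_q(d_R)}. \tag{5.1}
$$

Two groups have the same dimensions exactly when these polynomials agree. The amplitude $z_h$ is the value of $z_G$ at $t_q=q^{-2h}$, which we call its value at genus $h$. We seek small groups $G_0,G_1$ of equal order such that $z_{G_0}-z_{G_1}$ is nonzero but vanishes at many genera.

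Three known ideas enter. Dimensions of irreps of class two $p$-groups are given by ranks of matrices of linear forms (see [11]). Polynomials can be written as determinants of such matrices, following Valiant [12]. Central quotients of direct products give sums of products of representation zeta functions, a fact Larsen used to find Lie groups with equal Witten zeta functions [13].

### 5.1 Building blocks

Fix a prime $p$. Let $e_p=1$, and for a prime $q\ne p$ let $e_q$ be the order of $p$ modulo $q$. With $e=e_q$ and $F=\mathbb F_{p^e}$, form the Heisenberg group on $F\times F\times\mathbb F_p$ with product

$$
(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+\operatorname{Tr}(uv')).
$$

It has a unique irrep, of dimension $p^e$, for each nontrivial central character.

For $q=p$, call this group $\Gamma_p$. For $q\ne p$, choose $\theta\in F^\times$ of order $q$. Let $\Gamma_q$ be the semidirect product with $\mathbb Z_q$, acting by $(u,v,w)\mapsto(\theta u,\theta^{-1}v,w)$. In both cases $\epsilon=(0,0,1)$ is central of order $p$.

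Let $A_q$ be the part of $z_{\Gamma_q}$ coming from irreps on which $\epsilon$ acts trivially. Let $B_q$ be the part on which it acts by a given primitive $p$-th root of unity. Then $A_p=p^2$ and $B_p=p^2t_p$.

For $q\neq p$, the quotient $\Gamma_q/\langle\epsilon\rangle$ is a Frobenius group. It has $q$ irreps of dimension $1$ and $(p^{2e}-1)/q$ of dimension $q$. Each Heisenberg irrep of dimension $p^e$ is invariant under the cyclic group $\mathbb Z_q$, so it extends to $\Gamma_q$ in exactly $q$ ways [14, Corollaries 11.22 and 6.17]. Hence, for any choice of the root of unity,

$$
A_q=q\big(1+(p^{2e}-1)t_q\big),\qquad B_q=q\,p^{2e}t_p^{\,e}.
$$

The ratios $\rho_q=B_q/A_q$ are

$$
\rho_p=t_p,\qquad \rho_q=\frac{p^{2e}t_p^{\,e}}{1+(p^{2e}-1)t_q}. \tag{5.2}
$$

They are algebraically independent, since (5.2) can be solved rationally for the $t_q$. At genus $h\ge1$ they take the values

$$
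\rho_p(h)=p^{-2h},\qquad \rho_q(h)=\frac{q^{2h}}{p^{2e(h-1)}\,(q^{2h}+p^{2e}-1)} .
$$

For $q\ne p$ we have $q<p^e$. It follows that, for every prime $q$,

$$
0<\rho_q(h)\le1,\qquad \text{the denominator of }\rho_q(h)\text{ is at most }p^{4he_q}. \tag{5.3}
$$

### 5.2 From polynomial equations to pairs of groups

The input to the construction is the following.

- A set $\mathcal V\subset\mathbb F_p^{n_1}$ defined by $n_2$ equations of degree at most two. We write $n=n_1+n_2$.
- A polynomial $g$ of degree at most three that takes only the values $0$ and $1$ on $\mathcal V$.
- Linear forms $\phi_1,\dots,\phi_s$ on $\mathbb F_p^{n_1}$ and primes $q_1,\dots,q_s$, with repetitions allowed.

These data define a polynomial in the $\rho_q$:

$$
\Phi=\sum_{x\in\mathcal V}(-1)^{g(x)}\prod_{i:\ \phi_i(x)\ne0}\rho_{q_i}. \tag{5.4}
$$

**Claim 6.** *There are solvable groups $G_0,G_1$, both of order $p^{5n+7}\prod_i(|\Gamma_{q_i}|/p)$, and a positive integer $\kappa$, such that*

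$$
z_{G_0}-z_{G_1}=\kappa\;t_p^{\,2n+2}(1-t_p)\Big(\prod_iA_{q_i}\Big)\,\Phi . \tag{5.5}
$$

*Proof.* We first absorb the equations $Q_j=0$ of $\mathcal V$ into $g$. Introduce multipliers $y_j$ and put $\hat g=g+\sum_jy_jQ_j$. This has degree at most three in the $n$ variables $\xi=(x,y)$. If $x\notin\mathcal V$, then $\hat g$ is equidistributed in $\mathbb F_p$ as $y$ varies. Writing $[\,\cdot\,]$ for an indicator, we obtain

$$
\sum_{\xi\in\mathbb F_p^n}\big([\hat g(\xi)=0]-[\hat g(\xi)=1]\big)\prod_{i:\ \phi_i(x)\ne0}\rho_{q_i}=p^{n_2}\Phi. \tag{5.6}
$$

Next we express the indicators through ranks. Let $\lambda=(\lambda_0,\dots,\lambda_n)^{T}$. There is a square matrix $\Theta(\lambda)$ of linear forms such that $\lambda^T\Theta(\lambda)\lambda=\hat g(\xi)$ at $\lambda=(1,\xi)$. For $c\in\{0,1\}$, define a matrix of size $\ell=2n+3$ by

$$
M_c(\lambda)=\begin{pmatrix}-c\lambda_0&\lambda^T&0\\0&-\lambda_0I&\Theta(\lambda)\\ \lambda&0&-\lambda_0I\end{pmatrix}.
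$$

At $\lambda=(1,\xi)$, the last two block rows force a null vector to be proportional to $(1,\Theta\lambda,\lambda)$. The first row then reads $\hat g(\xi)=c$. So

$$
\operatorname{rank}M_c(1,\xi)=\ell-[\hat g(\xi)=c]. \tag{5.7}
$$

Let $W$ be the space of linear forms in $\lambda$. Let $P_c$ be the group on $\mathbb F_p^\ell\times\mathbb F_p^\ell\times W$ with product

$$
(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+u^TM_cv').
$$

It has order $p^{5n+7}$, and $W$ is central. The characters of $W$ are $w\mapsto\exp(2\pi i\,w(\lambda)/p)$, labelled by $\lambda\in\mathbb F_p^{n+1}$.

In an irrep lying over $\lambda$, the element $(u,v,w)$ acts as a scalar exactly when $u^TM_c(\lambda)=0$ and $M_c(\lambda)v=0$. When the subgroup acting by scalars has abelian quotient, its index is the square of the dimension [14, Theorem 2.31]. So every irrep over $\lambda$ has dimension $p^{\operatorname{rank}M_c(\lambda)}$. The squares of these dimensions sum to $|P_c:W|=p^{2\ell}$.

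Regard each $\phi_i$ as an element of $W$, and identify it with the element $\epsilon_i$ of a separate copy of $\Gamma_{q_i}$:

$$
G_c=\big(P_c\times\Gamma_{q_1}\times\dots\times\Gamma_{q_s}\big)\big/\big\langle\phi_1^{-1}\epsilon_1,\dots,\phi_s^{-1}\epsilon_s\big\rangle .
$$

We have divided by a central subgroup of order $p^s$, so $G_c$ is solvable of the stated order. Its irreps are the tensor products in which $\epsilon_i$ and $\phi_i$ act by the same scalar. Therefore

$$
z_{G_c}=p^{2\ell}\Big(\prod_iA_{q_i}\Big)\sum_\lambda t_p^{\operatorname{rank}M_c(\lambda)}\prod_{i:\ \phi_i(\lambda)\ne0}\rho_{q_i}.
$$

The terms with $\lambda_0=0$ do not depend on $c$, so they cancel in the difference. Each summand is unchanged when $\lambda$ is rescaled. The remaining terms thus give $p-1$ times the sum over $\lambda=(1,\xi)$. At such a point, (5.7) gives

$$
t_p^{\operatorname{rank}M_0}-t_p^{\operatorname{rank}M_1}=t_p^{\,\ell-1}(1-t_p)\big([\hat g=0]-[\hat g=1]\big).
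$$

Substituting (5.6) proves (5.5), with $\kappa=(p-1)p^{2\ell+n_2}$. ∎

### 5.3 Pairs of groups with many equal amplitudes

We choose $\Phi$ by the pigeonhole argument of Siegel's lemma, and store its coefficients in the cubic $g$. A table then costs only about the cube root of its size in variables. This is a cubic version of the table look-up used to bound the multiplicative complexity of Boolean functions [15].

Let $S$ be a finite set of primes containing $p$. Let $J$ and $L_q$, for $q\in S$, be powers of two, possibly equal to $1$. Put

$$
L=\prod_{q\in S}L_q,\qquad E=\sum_{q\in S}e_qL_q .
$$

**Claim 7.** *Suppose the positive integers $H$ and $a$ satisfy*

$$
LJ>(HJ+5H^2E)\log p, \tag{5.8}
$$

$$
a\ge60(LJ)^{1/3}+10J+2E+7. \tag{5.9}
$$

*Then $h_*(N)>H$ for every multiple $N$ of $p^a\prod_{q\in S\setminus\{p\}}q^{L_q-1}$.*

*Proof.* Let $j=(j_q)_{q\in S}$ range over $0\le j_q<L_q$, and let $i$ range over $0\le i<J$. For each of the $2^{LJ}$ arrays of signs $\eta_{j,i}=\pm1$, put

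$$
F_\eta=\sum_{j,i}\eta_{j,i}\,p^i\prod_{q\in S}\rho_q^{\,j_q}.
$$

Distinct arrays give distinct polynomials. Indeed, fix $j$ and consider the least $i$ at which two arrays differ. Half the difference of the corresponding coefficients has valuation exactly $i$, so it is nonzero.

By (5.3), the values of the $F_\eta$ at genus $h\ge1$ have a common denominator at most $p^{4hE}$. Their absolute values are at most $L(p^J-1)$. Since $2L\le p^E$, there are at most

$$
2L\,p^{J+4hE}\le p^{J+5hE}
$$

possible values. The list of values at genera $1,\dots,H$ thus has at most $p^{HJ+5H^2E}$ possibilities. By (5.8), two arrays $\eta\ne\eta'$ give the same list. The difference $\Phi=F_\eta-F_{\eta'}$ is nonzero and vanishes at genera $1,\dots,H$.

It remains to write $\Phi$ in the form (5.4). It is a sum of terms $\pm p^i\prod_q\rho_q^{j_q}$ over $2LJ$ indices $(j,i,\sigma)$, where the bit $\sigma$ selects the sign $\eta_{j,i}$ or $-\eta'_{j,i}$. Split the binary digits of the index into three blocks of nearly equal length. Each block takes at most $2(LJ)^{1/3}$ values.

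For the first block, introduce one variable $X_\alpha$ for each value $\alpha=1,2,\dots$, with the equations

$$
\sum_\alpha X_\alpha=1,\qquad X_\beta\sum_{\alpha<\beta}X_\alpha=0\quad(\beta\ge2). \tag{5.10}
$$

A second nonzero coordinate would violate the quadratic equations, so the solutions are exactly the standard basis vectors. Introduce vectors $X'$ and $X''$ for the other two blocks in the same way. Solutions now correspond to indices, and each binary digit of the index is given by a linear form.

The three factors of each term are produced as follows.

- **The sign.** Take $g=\sum g_{\alpha\beta\gamma}X_\alpha X'_\beta X''_\gamma$, where $g_{\alpha\beta\gamma}\in\{0,1\}$ records the sign at the corresponding index.
- **The monomial.** For the digit of weight $2^u$ in $j_q$, attach $2^u$ copies of $\Gamma_q$, each with $\phi$ equal to that digit. This produces $\rho_q^{j_q}$ and uses $L_q-1$ copies in total.
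- **The weight.** For the digit $\psi$ of weight $2^u$ in $i$, add $2^u$ variables $v$, each subject to $v(1-\psi)=0$. Exactly $i$ of the added variables are then free, so the index is counted $p^i$ times. This uses $J-1$ variables and $J-1$ equations.

In all, $n\le12(LJ)^{1/3}+2J$. By (5.9), the common order of the groups in Claim 6 divides $p^a\prod_{q\ne p}q^{L_q-1}$. By (5.5), their amplitudes agree up to genus $H$. Their dimensions differ, because $\Phi\ne0$ and the $\rho_q$ are algebraically independent. The claim now follows from (4.1). ∎

### 5.4 Lower bounds on the genus

Write $\lfloor y\rfloor_2$ for the largest power of two not exceeding $\max(1,y)$. In the first two cases below, $c>0$ is a small constant depending on the primes, $c'>0$ is small in terms of $c$ and the primes, and $a$ is large.

**Two primes.** Let $N=p^aq^b$ with $a\ge b\ge1$. Choose

$$
J=L_p=\lfloor ca\rfloor_2,\qquad L_q=\lfloor cb\rfloor_2,\qquad H=\lfloor c'\sqrt{ab}\rfloor .
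$$

Then $L_q-1\le b$, $E\le(1+e_q)ca$, and

$$
c^3a^2b/8\le LJ\le(ca)^3 .
$$

The right side of (5.9) is at most $(72+2e_q)ca+7\le a$. The right side of (5.8) is $O(c'a^2b)$, so (5.8) holds as well. Hence $h_*(N)>H$. Bounded values of $a$ affect only the constant in (1.5). Together with (3.5), this proves (1.5).

**A fixed number of primes.** Let $N=(p_1\cdots p_k)^a$ with $k\ge2$, and take $p=p_1$. Choose

$$
J=\lfloor ca\rfloor_2,\qquad L_q=\lfloor ca^{2/k}\rfloor_2\ \text{ for each }q\mid N,\qquad H=\lfloor c'a^{3/2-1/k}\rfloor .
$$

Now $LJ=\Theta(a^3)$, $LJ\le(ca)^3$ and $E=O(ca^{2/k})$, which gives (5.9). Also $HJ=O(a^{5/2})$ and $H^2E=O(c'^2a^3)$, which gives (5.8). This proves the first bound in (1.6). The case $k=1$ is contained in (1.4).

**Unrestricted order.** Take $p=2$, let $S$ be the first $k$ primes, and set $J=1$ and every $L_q=2$. Then $L=2^k$ and $E\le2\sum_{q\in S}q=O(k^3)$. Claim 7 gives an order $N_k$ with

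$$
\log N_k\le C\,2^{k/3},\qquad h_*(N_k)\ge c''\,2^{k/2}k^{-3/2},
$$

for large $k$ and absolute constants $C,c''>0$. Choosing the largest $k$ with $C\,2^{k/3}\le\log X$ proves the second bound in (1.6).

### 5.5 Link to polynomial identity testing

An algebraic branching program is a layered directed graph with one source and one sink. We take each edge label to be $1$, $-1$ or a commuting variable. The program computes the sum, over paths from source to sink, of the product of the labels. A black-box identity test decides whether this polynomial is zero using only evaluations (see [16]). To our knowledge, no deterministic polynomial-time test is known.

**Claim 8.** *If $h_*(N)\le(\log N)^{O(1)}$ for all $N$, then these programs have a deterministic polynomial-time black-box identity test.*

*Proof.* Let a program with $s$ edges compute $f(y_1,\dots,y_s)$. Take $p=2$, let $q_i$ be the $i$-th prime, and introduce a variable $x_e$ for each edge. Impose (5.10) on the edges of each layer. At each internal vertex, equate the sums of the incoming and outgoing variables. The solutions are the paths, and $n\le3s$.

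Let $g$ be the sum of the $x_e$ over edges labelled $-1$. For each edge labelled $y_i$, attach a copy of $\Gamma_{q_i}$ with $\phi=x_e$. Then $\Phi=f(\rho_{q_1},\dots,\rho_{q_s})$. The groups of Claim 6 have order dividing

$$
N_s=2^{15s+7}\prod_{i\le s}|\Gamma_{q_i}|^s,\qquad\log N_s=s^{O(1)} .
$$

If $f\ne0$, these groups have different dimensions. By (4.1) and (5.5), $f(\rho_{q_1}(h),\dots,\rho_{q_s}(h))\ne0$ for some $1\le h\le h_*(N_s)$. Under the hypothesis, these are polynomially many explicit rational points of polynomial length, and they depend only on $s$. ∎

## 6 Summary and outlook

We have constructed the dimensions $d_R$, and hence the ratios $|G|/d_R$, from closed amplitudes whose genus is controlled by the spacing of the dimensions or by the factorisation of $|G|$. For orders built from one or two fixed primes, the genus required is of order $\sqrt{\tau(N)}$, the square root of the count given by linear algebra. For prime powers we have located it in an interval of length $5/2$.

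For three or more primes the problem remains open. Our general upper bounds need not improve on $K+1$ when $N$ has many prime factors and the dimensions are nearly all distinct and closely clustered. We do not know whether the exponent $3/2-1/k$, which is exact for $k=1,2$, is exact for every $k$. Claim 8 shows that even a polylogarithmic bound for all groups would settle an open derandomization problem.

The analogous question for surfaces with boundary asks how many boundaries are needed to construct the normalized characters. These are algebraic integers, so one would look for a version of the congruence (3.4) over cyclotomic fields.
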